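\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\tmat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
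\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\title{Isomorphisms of linear sandwich semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ and $W$ be vector spaces over a division ring, and let $\theta:W\to V$ be linear. The linear maps $V\to W$ form a \emph{sandwich semigroup} under the operation $x\star y=x\theta y$. Dolinka and East classified the finite semigroups of this kind up to isomorphism, and posed the corresponding problem for matrices over infinite fields. We solve their problem, and obtain the classification over all division rings and in all dimensions, finite or infinite. We also: describe all the isomorphisms; classify the regular subsemigroups; determine the automorphism groups; and, when $\rank(\theta)\geq2$, give an exact criterion, in terms of ultrafilters, for every automorphism to act on products by semilinear changes of coordinates.
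\end{abstract}

\section{Introduction}\label{sect:intro}

The multiplication $X\star Y=XAY$ of $m\times n$ matrices, for a fixed $n\times m$ matrix $A$, goes back to the work of Munn \cite{Munn} on semigroup algebras and of Brown \cite{Brown} on generalised matrix algebras. The resulting semigroup over a field $\F$ is denoted $\M_{mn}^A(\F)$. It is the finite dimensional case of the \emph{linear sandwich semigroup} $\mathcal L^\theta(V,W)$, which consists of the linear maps $V\to W$ under the product $x\star y=x\theta y$, and which is a linear version of a construction of Lyapin \cite{Lyapin}. The structure of $\M_{mn}^A(\F)$ was worked out by Dolinka and East \cite{DE}, whose methods have since been carried over to other categories \cite{Sand1,DDE}.

This article concerns the question of when two such semigroups are isomorphic. Jongchotinon, Chaopraknoi and Kemprasit \cite{JCK} treated square matrices of a fixed size over a finite field. Isomorphism theorems for semigroups of linear maps with restricted range, which are a special kind of sandwich semigroup, were given by Sangkhanan and Sanwong \cite{SS}. The closest result to ours is \cite[Theorem 6.5]{DE}: if $\F$ is finite and $A\neq O$, then $\M_{mn}^A(\F)$ determines $\F$, $m$, $n$ and $\rank(A)$, and so does its regular subsemigroup. The proof counts Green's classes, and these counts no longer determine $m$ and $n$ when $\F$ is infinite. The infinite case is posed as an open problem in \cite[Remark 6.7]{DE}. It is observed there that $\rank(A)$ is always an invariant, that $\F$ is an invariant if $\rank(A)\geq2$, and that only the multiplicative group $\F^\times$ is used if $\rank(A)=1$. We know of no later progress on this problem.

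We show that, over an infinite field, the following are complete sets of invariants for $\M_{mn}^A(\F)$, together with $r=\rank(A)$:
\begin{itemize}
\item the cardinality $|\F|$, if $r=0$;
\item the group $\F^\times$ and the numbers $\min(m,3)$ and $\min(n,3)$, if $r=1$;
\item the field $\F$ and the numbers $m$ and $n$, if $r\geq2$.
\end{itemize}
This is a special case of our main result, Theorem \ref{thm:main}, which classifies the semigroups $\mathcal L^\theta(V,W)$ with no restriction on the division ring or on the dimensions. In infinite dimensions the answer has a new feature. If $\theta$ has finite rank at least $2$, then the semigroup determines the dimension of the dual of $V/\im(\theta)$, but need not determine the dimension of $V/\im(\theta)$ itself. If $\theta$ has infinite rank, then it determines both.

Our method is to follow the action of an isomorphism on maps of rank one. This is the classical approach to full linear monoids \cite{Gluskin}, and the use of idempotents to derive additivity from multiplicativity goes back to Rickart \cite{Rickart} and Martindale \cite{Martindale}. Their theorems do not apply directly, since a sandwich ring usually has a non-zero annihilator, and its multiplicative automorphisms need not be additive. The use of countable supports and complete ultrafilters in infinite rank is modelled on the theory of slender modules \cite[Chapter III]{EM}; related arguments for vector spaces appear in \cite[Section 4]{ABCPR}. Our description of the automorphism group has a precedent in the work of Kudryavtseva and Tsyaputa \cite{KT} on variants of symmetric inverse monoids.

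The article is arranged as follows. Section \ref{sect:prelim} fixes notation and collects some basic facts. In Section \ref{sect:triples} we attach to each isomorphism a triple of bijections, and show that these are semilinear when $\rank(\theta)\geq2$ (Proposition \ref{prop:triple}). In Section \ref{sect:class} we decide when such triples exist and when they extend to isomorphisms (Proposition \ref{prop:exist} and Theorem \ref{thm:extend}), and deduce the classification (Theorem \ref{thm:main} and Corollary \ref{cor:matrices}). Section \ref{sect:reg} treats the regular subsemigroup, the idempotent generated subsemigroup, and ideals (Theorem \ref{thm:reg}). Automorphisms are the subject of Section \ref{sect:aut} (Theorems \ref{thm:aut} and \ref{thm:spatial}).

\section{Linear sandwich semigroups}\label{sect:prelim}

Throughout, $\D$ is a division ring, $V$ and $W$ are right vector spaces over $\D$, and $\theta:W\to V$ is linear. Maps are written on the left, and we work in ZFC. We write
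\[
S=\mathcal L^\theta(V,W)=(\Hom(V,W),\star),\qquad\text{where}\quad x\star y=x\theta y.
\]
With the usual addition, $S$ is also a ring. We fix a second set of data $\D',V',W',\theta'$, and use primes for all objects associated with it.

The dual $V^*=\Hom(V,\D)$ is a left vector space. For $w\in W$ and $f\in V^*$, we denote by $wf\in S$ the map $v\mapsto w(fv)$. These are the maps of rank at most $1$, and for non-zero $w$ and $f$ we have
\begin{equation}\label{eq:rankone}
wf=w_1f_1\quad\Leftrightarrow\quad w_1=w\lambda\text{ and }f_1=\lambda^{-1}f\text{ for some }\lambda\in\D^\times.
\end{equation}
Define
\[
K=\ker(\theta),\qquad L=\{f\in V^*:f\theta=0\},\qquad Z=\{x\in S:x\theta=0,\ \theta x=0\},
\]
and
\[
r=\rank(\theta),\qquad\kappa=\dim(K),\qquad\gamma=\dim(V/\im(\theta)),\qquad\gamma^*=\dim(L).
\]
Since $L$ is the dual of $V/\im(\theta)$, we have $\gamma^*=\gamma$ if $\gamma$ is finite. Otherwise $\gamma^*=|\D|^\gamma$, by the Erd\H os--Kaplansky Theorem \cite[Chapter IX]{Jacobson}. Note also that $|S|=|W|^{\dim(V)}$. For $S=\M_{mn}^A(\D)$, we have $V=\D^n$, $W=\D^m$, $\kappa=m-r$ and $\gamma=n-r$.

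For a vector space $X$, we write $\pi(X)$ for the number of its one dimensional subspaces. So $\pi(X)=\dim(X)$ if $\dim(X)\leq1$, and $\pi(X)=|X|$ if $X$ is infinite and $\dim(X)\geq2$.

Choose a complement $U$ of $K$ in $W$, and identify it with $\im(\theta)$ by means of $\theta$. Choose also a complement $C$ of $U$ in $V$. Relative to $V=U\oplus C$ and $W=U\oplus K$, the product is
\[
\mat abcd\star\mat{a_1}{b_1}{c_1}{d_1}=\mat{aa_1}{ab_1}{ca_1}{cb_1}.
\]
The set $Z\cong\Hom(C,K)$ consists of the maps with $a,b,c$ all zero. We write $x\sim y$ if $x-y\in Z$. A product $x\star y$ depends only on the $\sim$-classes of $x$ and $y$.

Let $P=\Reg(S)$ be the set of regular elements of $S$, let $\E$ be the subsemigroup generated by the idempotents, and put $I_s=\{x\in P:\rank(x)\leq s\}$ for each integer $s\geq0$. For $a\in\End(U)$, $M\in\Hom(U,K)$ and $N\in\Hom(C,U)$, let $[M,a,N]=\tmat a{aN}{Ma}{MaN}$. Then
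\begin{equation}\label{eq:MaN}
[M,a,N]\star[M_1,a_1,N_1]=[M,aa_1,N_1].
\end{equation}
For matrices over a field, part (ii) of the next lemma is contained in \cite[Proposition 4.3]{DE}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[\rm(i)] The set $S\star S$ of all products consists of the maps of rank at most $r$.
\item[\rm(ii)] The set $P$ consists of the maps $[M,a,N]$, and is a subsemigroup of $S$.
\item[\rm(iii)] A non-zero map $wf$ is regular if and only if $w\notin K$ and $f\notin L$. It is idempotent if and only if $f\theta w=1$.
\item[\rm(iv)] If $r\geq2$, then $I_1\sub\E$.
\end{itemize}
\end{lemma}

\begin{proof}
Every product factors through $\theta$, and every map of rank at most $r$ factors through $U$. This gives (i). If $x=\tmat abcd$ satisfies $x=x\star y\star x$, and $a_1$ is the upper left block of $y$, then comparing blocks gives $x=[ca_1,a,a_1b]$. The rest of (ii) follows from \eqref{eq:MaN} and the regularity of $\End(U)$. Part (iii) follows from $wf\star y\star wf=w(f\theta y\theta w)f$ and $wf\star wf=w(f\theta w)f$.

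For (iv), let $w\notin K$ and $f\notin L$. Since $r\geq2$, we may choose $w_1$ such that $f\theta w_1=1$ and $\theta w,\theta w_1$ are independent. Choose $f_1$ with $f_1\theta w=f_1\theta w_1=1$. Then $wf=wf_1\star w_1f$ is a product of idempotents.
\end{proof}

The next definition allows us to treat several semigroups at once.

\begin{defn}
Suppose $r\geq1$. A subsemigroup $T$ of $S$ is \emph{large} if either $T=S$, or else $I_1\sub T\sub P$ and $T$ contains all idempotents of rank $2$.
\end{defn}

So $S$, $P$ and $I_s$ ($s\geq2$) are large, as is $\E$ when $r\geq2$. Note that $r=0$ if and only if $S$ has no non-zero idempotent, and likewise for $P$.

\begin{lemma}\label{lem:height}
An isomorphism between large subsemigroups of $S$ and $S'$ preserves the rank of each idempotent of rank at most $2$. If such an isomorphism exists, then $\min(r,2)=\min(r',2)$.
\end{lemma}

\begin{proof}
Order the idempotents by $\eta\leq\ve\Leftrightarrow\eta=\ve\star\eta=\eta\star\ve$. If $\eta\leq\ve$, then $\im(\eta)\sub\im(\ve)$. If the images are equal, then $\eta=\eta\theta\ve=\ve$, since $\eta\theta$ fixes $\im(\eta)$ pointwise.

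Conversely, let $w_1,\ldots,w_s\in\im(\ve)$ be independent, choose $\ell_i\in W^*$ with $\ell_iw_j=\delta_{ij}$, and put $\eta_j=\sum_{i\leq j}w_i\ell_i\ve$. Then $\eta_j$ is an idempotent of rank $j$, and $0<\eta_1<\cdots<\eta_s\leq\ve$. So for $s\leq2$, an idempotent of a large subsemigroup has rank $s$ if and only if it has height $s$ in the poset of idempotents of that subsemigroup. Finally, idempotents of rank $2$ exist if and only if $r\geq2$.
\end{proof}

\section{Isomorphisms and triples}\label{sect:triples}

In this section we assume that $r,r'\geq1$.

\begin{defn}
A \emph{triple} from $\theta$ to $\theta'$ is a list $\tau=(\sigma,g,h)$ of bijections $\sigma:\D\to\D'$, $g:W\to W'$ and $h:V^*\to V'^*$ such that, for all $\lambda,\mu\in\D$, $w\in W$ and $f\in V^*$,
\begin{equation}\label{eq:triple}
\begin{aligned}
\sigma(\lambda\mu)&=\sigma(\lambda)\sigma(\mu),&\qquad g(w\lambda)&=g(w)\sigma(\lambda),\\
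h(\lambda f)&=\sigma(\lambda)h(f),& h(f)\theta'g(w)&=\sigma(f\theta w).
\end{aligned}
\end{equation}
The triple is \emph{additive} if $\sigma$, $g$ and $h$ are additive. It \emph{governs} a map $\phi:T\to S'$, where $T\sub S$, if
\begin{gather}
\phi(wf)=g(w)h(f)\qquad\text{whenever }wf\in T,\label{eq:G1}\\
\phi(x)\theta'g(w)=g(x\theta w),\quad h(f)\theta'\phi(x)=h(f\theta x)\qquad\text{for all }x\in T,\ w\in W,\ f\in V^*.\label{eq:G2}
\end{gather}
\end{defn}

Triples may be composed and inverted. The maps of a triple preserve zero, and the last identity of \eqref{eq:triple} gives $g(K)=K'$ and $h(L)=L'$. By \eqref{eq:rankone}, the rule $wf\mapsto g(w)h(f)$ defines a bijection between the maps of rank at most $1$ in $S$ and those in $S'$. In an additive triple, $\sigma$ is an isomorphism of division rings, and $g$ and $h$ are semilinear.

Additivity will come from the following observation.

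\begin{lemma}\label{lem:additive}
Let $Y$ be a subspace of codimension at least $2$ in a left or right vector space $X$. Let $g$ be a map from $X\sm Y$ to an abelian group such that $g(x+y)=g(x)+g(y)$ whenever $x$ and $y$ are independent modulo $Y$. Then $g$ extends to an additive map on $X$.
\end{lemma}

\begin{proof}
Let $k\in Y$. If $x$ and $y$ are independent modulo $Y$, then
\[
g(y+k)=g(x+k)+g(y-x)\qquad\text{and}\qquad g(y)=g(x)+g(y-x),
\]
so $g(y+k)-g(y)=g(x+k)-g(x)$. If $x,y\notin Y$ are dependent modulo $Y$, then both are independent of some third vector. So $g(x+k)-g(x)$ is the same for all $x\notin Y$, and we define $g(k)$ to be this value. It follows that $g(x+k)=g(x)+g(k)$ for all $x\in X$ and $k\in Y$.

It remains to consider $x,y\notin Y$ that are dependent modulo $Y$. Choose $z$ independent of $x$ modulo $Y$. By the cases already known,
\[
g(x+y)+g(z)=g(x+y+z)=g(x)+g(y+z)=g(x)+g(y)+g(z).\qedhere
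\]
\end{proof}

\begin{prop}\label{prop:triple}\leavevmode
\begin{itemize}
\item[\rm(i)] Every isomorphism $S\to S'$ is governed by a triple.
\item[\rm(ii)] If $r\geq2$, then every isomorphism between large subsemigroups of $S$ and $S'$ is governed by an additive triple.
\end{itemize}
\end{prop}

\begin{proof}
Let $\phi:T\to T'$ be an isomorphism of large subsemigroups, and fix an idempotent $\ve=w_0f_0$ of rank $1$. By Lemma \ref{lem:height}, $\phi(\ve)=w_0'f_0'$ also has rank $1$. Put $W_T=W$ and $V_T^*=V^*$ if $T=S$. Otherwise put $W_T=(W\sm K)\cup\{0\}$ and $V_T^*=(V^*\sm L)\cup\{0\}$. By Lemma \ref{lem:basic},
\[
\ve\star T\star\ve=w_0\D f_0,\qquad T\star\ve=W_Tf_0,\qquad\ve\star T=w_0V_T^*.
\]
We therefore obtain bijections $\sigma:\D\to\D'$, $g:W_T\to W'_{T'}$ and $h:V_T^*\to V'^*_{T'}$ from
\[
\phi(w_0\lambda f_0)=w_0'\sigma(\lambda)f_0',\qquad\phi(wf_0)=g(w)f_0',\qquad\phi(w_0f)=w_0'h(f).
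\]
Now apply $\phi$ to the identities
\begin{gather*}
w_0\lambda f_0\star w_0\mu f_0=w_0\lambda\mu f_0,\qquad wf_0\star w_0\lambda f_0=w\lambda f_0,\qquad w_0\lambda f_0\star w_0f=w_0\lambda f,\\
w_0f\star wf_0=w_0(f\theta w)f_0,\qquad wf_0\star w_0f=wf,\\
x\star wf_0=(x\theta w)f_0,\qquad w_0f\star x=w_0(f\theta x).
\end{gather*}
This gives \eqref{eq:triple}, \eqref{eq:G1} and \eqref{eq:G2} for $w\in W_T$ and $f\in V_T^*$. In particular, (i) is proved. We also see that $g$ maps $W\sm K$ onto $W'\sm K'$, and that $h$ maps $V^*\sm L$ onto $V'^*\sm L'$.

Suppose now that $r\geq2$, and let $w_1,w_2$ be independent modulo $K$. Choose $f_1,f_2$ with $f_i\theta w_j=\delta_{ij}$. Then $\eta=w_1f_1+w_2f_2$ is an idempotent of rank $2$, so $\eta\in T$, and $\phi(\eta)$ has rank $2$ by Lemma \ref{lem:height}. For $w$ in the span of $w_1$ and $w_2$, we have
\[
g(w)=g(\eta\theta w)=\phi(\eta)\theta'g(w)\in\im(\phi(\eta)).
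\]
Since $h(f_i)\theta'g(w_j)=\delta_{ij}$, the vectors $g(w_1),g(w_2)$ form a basis of this image. Write $g(w_1+w_2)=g(w_1)\lambda_1+g(w_2)\lambda_2$. Applying $h(f_i)\theta'$ gives $\lambda_i=\sigma(1)=1$. By Lemma \ref{lem:additive}, the restriction of $g$ to $W\sm K$ extends to an additive map $\hat g:W\to W'$.

We claim that $\hat g$ agrees with $g$ on $W_T$. This only needs to be checked at $k\in K$ when $T=S$. With $w_1,w_2$ as above, let $x=kf_1+w_0f_2$. Then \eqref{eq:G2} gives
\[
g(k)=\phi(x)\theta'g(w_1)=\phi(x)\theta'\big(g(w_1+w_2)-g(w_2)\big)=g(k+w_0)-g(w_0)=\hat g(k).
\]
The dual argument, using the two dimensional space $W'^*\phi(\eta)$ in place of $\im(\phi(\eta))$, extends $h$ to an additive map $\hat h:V^*\to V'^*$.

The sets $W\sm K$ and $V^*\sm L$ generate $W$ and $V^*$ as abelian groups. So the same construction applied to $\phi^{-1}$ yields inverses for $\hat g$ and $\hat h$. Next, $\sigma$ is additive, because $g(w_0)\sigma(\lambda+\mu)=\hat g(w_0\lambda+w_0\mu)=g(w_0)(\sigma(\lambda)+\sigma(\mu))$. The required identities now extend by additivity to all $w$ and $f$, so $(\sigma,\hat g,\hat h)$ is an additive triple governing $\phi$.
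\end{proof}

We next use an additive triple $\tau=(\sigma,g,h)$ to move maps of higher rank. For $\ell\in W^*$, put $\ell^g=\sigma\circ\ell\circ g^{-1}$. Then $\ell\mapsto\ell^g$ is a bijection $W^*\to W'^*$, and the last identity of \eqref{eq:triple} reads $h(f)\theta'=(f\theta)^g$. We call $x^\tau\in S'$ a \emph{transport} of $x\in S$ if
\[
\ell^gx^\tau=h(\ell x)\qquad\text{for all }\ell\in W^*.
\]
A transport is unique if it exists, and then $x$ is the transport of $x^\tau$ along $\tau^{-1}$.

\begin{lemma}\label{lem:transport}
Let $\tau$ be an additive triple, and suppose $x,y\in S$ have transports.
\begin{itemize}
\item[\rm(i)] We have $\im(x^\tau)=g(\im(x))$, and \eqref{eq:G2} holds with $x^\tau$ in place of $\phi(x)$.
\item[\rm(ii)] The maps $x\pm y$, $x\star y$ and $\alpha x$, for $\alpha\in\End(W)$, have transports $x^\tau\pm y^\tau$, $x^\tau\star y^\tau$ and $g\alpha g^{-1}x^\tau$, respectively.
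\item[\rm(iii)] Every map $\sum w_if_i$ of finite rank has the transport $\sum g(w_i)h(f_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\ell x=0$ if and only if $\ell^gx^\tau=0$, which gives the statement about images. Also
\[
\ell^gx^\tau\theta'g(w)=\sigma(\ell x\theta w)=\ell^gg(x\theta w)\qquad\text{and}\qquad h(f)\theta'x^\tau=(f\theta)^gx^\tau=h(f\theta x),
\]
completing (i). It follows that $\ell^gx^\tau\theta'y^\tau=h(\ell x)\theta'y^\tau=h(\ell x\theta y)$. The remaining assertions are immediate from the definition.
\end{proof}

\begin{defn}
If $r=r'=1$, then every triple is called \emph{admissible}. If $r,r'\geq2$, then a triple $\tau$ is \emph{admissible} if it is additive, every element of $S\star S$ has a transport along $\tau$, and every element of $S'\star S'$ has a transport along $\tau^{-1}$.
\end{defn}

For an additive triple, $g$ induces a semilinear bijection $W/K\to W'/K'$, so $r=r'$. By Lemma \ref{lem:transport}(iii), every additive triple is admissible when $r$ is finite. Another source of admissible triples is a pair of $\sigma$-semilinear bijections $g:W\to W'$ and $t:V\to V'$ with $\theta'g=t\theta$. Putting $h(f)=\sigma\circ f\circ t^{-1}$ gives a triple for which every $x\in S$ has the transport $gxt^{-1}$. We call such triples \emph{spatial}.

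\begin{prop}\label{prop:admissible}
Suppose $r\geq2$, and let $\phi:T\to T'$ be an isomorphism of large subsemigroups, governed by an additive triple $\tau$. Then $\phi(z)=z^\tau$ for all $z\in T\star T$. If $\E\sub T$ and $\E'\sub T'$, then $\tau$ is admissible.
\end{prop}

\begin{proof}
Let $x,y\in T$ and $\ell\in W^*$. By \eqref{eq:G2}, the functionals $\ell^g\phi(x)\theta'$ and $h(\ell x)\theta'$ both take the value $\sigma(\ell x\theta w)$ at $g(w)$, so they are equal. Hence
\[
\ell^g\phi(x\star y)=h(\ell x)\theta'\phi(y)=h(\ell x\theta y),
\]
which is the first assertion.

If $\E\sub T$, then each idempotent $\ve_b=\tmat1b00$ therefore has a transport. Any map $V\to U\sub W$ has the form $\tmat ab00=\alpha\ve_0+\ve_b-\ve_0$, where $\alpha\in\End(W)$ extends $a$. Any map of rank at most $r$ is the composite of such a map with an endomorphism of $W$. By Lemma \ref{lem:transport}(ii), all elements of $S\star S$ have transports. If also $\E'\sub T'$, then every idempotent of $S'$ is the transport of one of $S$, so the same argument applies to $\tau^{-1}$.
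\end{proof}

In infinite rank, admissibility is a continuity condition on $h$. Fix bases $B_U$ and $B_C$ of $U$ and $C$, and put $B=B_U\cup B_C$. We regard the elements of $V^*$ as arbitrary functions $B\to\D$, and write $b^*$ for the coordinate functional of $b\in B$.

\begin{lemma}\label{lem:continuity}
Suppose $r$ is infinite and $(\sigma,g,h)$ is admissible. Let $v'\in V'$, and define a linear functional $\psi$ on $V^*$ by $\psi(f)=\sigma^{-1}(h(f)v')$. If $(f_j)_{j\in J}$ is a family of at most $r$ elements of $V^*$ with pairwise disjoint supports in $B$, then $\psi(f_j)=0$ for all but finitely many $j$, and $\psi\big(\sum f_j\big)=\sum\psi(f_j)$.
\end{lemma}

\begin{proof}
Choose independent vectors $w_j\in W$ ($j\in J$). Then $x=\sum w_jf_j$ is a well-defined map of rank at most $r$, so it has a transport $x^\tau$. The vector $w=g^{-1}(x^\tau v')$ lies in $\im(x)$, and so is a finite sum $\sum w_j\lambda_j$. By the definition of transport, $\psi(\ell x)=\ell w$ for all $\ell\in W^*$. Taking $\ell$ with $\ell w_i=\delta_{ij}$ for all $i$ gives $\psi(f_j)=\lambda_j$. Taking $\ell$ with $\ell w_i=1$ for all $i$ gives $\psi\big(\sum f_j\big)=\sum\lambda_j$.
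\end{proof}

\section{The classification}\label{sect:class}

We first determine when triples exist.

\begin{prop}\label{prop:exist}\leavevmode
\begin{itemize}
\item[\rm(i)] If $r=r'=1$, then a triple from $\theta$ to $\theta'$ exists if and only if $\D^\times\cong\D'^\times$, $\pi(K)=\pi(K')$ and $\pi(L)=\pi(L')$.
\item[\rm(ii)] If $r,r'\geq2$, then an additive triple exists if and only if $\D\cong\D'$, $r=r'$, $\kappa=\kappa'$ and $\gamma^*=\gamma'^*$.
\item[\rm(iii)] If $r$ and $r'$ are infinite, then an admissible triple exists if and only if $\D\cong\D'$, $r=r'$, $\kappa=\kappa'$ and $\gamma=\gamma'$.
\end{itemize}
\end{prop}

\begin{proof}
In (i) and (ii), necessity follows from $g(K)=K'$ and $h(L)=L'$.

For sufficiency in (i), extend a group isomorphism $\sigma:\D^\times\to\D'^\times$ by $\sigma(0)=0$. The group $\D^\times$ acts freely on $K\sm\{0\}$, with $\pi(K)$ orbits. Matching orbit representatives gives a bijection $g_0:K\to K'$ with $g_0(k\lambda)=g_0(k)\sigma(\lambda)$. We obtain $h_0:L\to L'$ in the same way. Choose $w_0,f_0,w_0',f_0'$ with $f_0\theta w_0=1$ and $f_0'\theta'w_0'=1$. Then $W=w_0\D\oplus K$ and $V^*=\D f_0\oplus L$, and a triple is given by
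\[
g(w_0\lambda+k)=w_0'\sigma(\lambda)+g_0(k),\qquad h(\lambda f_0+f)=\sigma(\lambda)f_0'+h_0(f)\qquad(k\in K,\ f\in L).
\]

For sufficiency in (ii), fix an isomorphism $\sigma:\D\to\D'$, and $\sigma$-semilinear bijections $u:U\to U'$, $g_0:K\to K'$ and $h_0:L\to L'$. Put $g=u\oplus g_0$. On $V^*=U^*\oplus L$, let $h$ act as $f\mapsto\sigma\circ f\circ u^{-1}$ on $U^*$, and as $h_0$ on $L$. This is an additive triple.

The conditions in (iii) clearly yield a spatial triple. Conversely, let $(\sigma,g,h)$ be admissible. By (ii), we only need to prove $\gamma=\gamma'$, and we may assume both are infinite. For each $c'\in B_{C'}$, the set $\{c\in B_C:h(c^*)c'\neq0\}$ has no countably infinite subset, by Lemma \ref{lem:continuity}, so it is finite. These sets cover $B_C$, since each $h(c^*)$ is a non-zero element of $L'$. Hence $\gamma\leq\aleph_0\cdot\gamma'=\gamma'$, and the reverse inequality follows by symmetry.
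\end{proof}

The only obstruction to extending an admissible triple turns out to be cardinality.

\begin{thm}\label{thm:extend}
Suppose $r,r'\geq1$. Every isomorphism $S\to S'$ is governed by an admissible triple. Conversely, if $|S|=|S'|$, then every admissible triple from $\theta$ to $\theta'$ governs an isomorphism $S\to S'$, which may be chosen to be additive if $r\geq2$.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:height} and Propositions \ref{prop:triple} and \ref{prop:admissible}. For the converse, let $\tau=(\sigma,g,h)$ be admissible, and suppose $|S|=|S'|$.

\medskip\noindent{\bf Case 1.} Suppose $r\geq2$. Let $S_0$ consist of the maps of finite rank if $r$ is finite, and of the maps of rank at most $r$ if $r$ is infinite. By Lemma \ref{lem:transport}, transport is a ring isomorphism $S_0\to S_0'$. Put $Z_0=Z\cap S_0$.

We claim that $Z/Z_0\cong Z'/Z_0'$ as abelian groups. By Proposition \ref{prop:exist}, we have $\D\cong\D'$, $r=r'$ and $\kappa=\kappa'$, so the claim is clear if $\gamma=\gamma'$. Otherwise, the same proposition shows that $r$ is finite and that $\gamma,\gamma'$ are infinite. If $\kappa$ is finite, then both quotients are zero. If $\kappa$ is infinite, then each of $C$ and $K$ is isomorphic to a direct sum of countably many copies of itself, and $d\mapsto d\oplus d\oplus\cdots$ induces an additive embedding $Z\to Z/Z_0$. So
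\[
|Z/Z_0|=|Z|=|K|^\gamma=|S|\geq2^{\aleph_0}.
\]
Thus $Z/Z_0$ has dimension $|S|$ over the prime field of $\D$. The same applies to $Z'/Z_0'$, and the claim follows.

Choose complements $Y$ and $Y'$ of $Z_0$ and $Z_0'$ in $Z$ and $Z'$, over the prime field, and an additive bijection $\beta:Y\to Y'$. Since
\[
\mat abcd=\mat ab00+\mat00c0+\mat000d,
\]
we have $S=S_0\oplus Y$, and similarly $S'=S_0'\oplus Y'$. The summands $Y$ and $Y'$ are annihilated on both sides by $\theta$ and $\theta'$, respectively. So $x+y\mapsto x^\tau+\beta(y)$ is a ring isomorphism, and it is governed by $\tau$, by Lemma \ref{lem:transport}.

\medskip\noindent{\bf Case 2.} Suppose $r=1$. Choose $w_0,f_0$ with $f_0\theta w_0=1$, and put $w_0'=g(w_0)$ and $f_0'=h(f_0)$. Then $\theta=\theta w_0f_0\theta$, and similarly for $\theta'$. For $x\in S$, let $p(x)=x\theta w_0$ and $q(x)=f_0\theta x$, so that
\[
x\theta=p(x)f_0\theta,\qquad\theta x=\theta w_0q(x),\qquad x\star y=p(x)q(y).
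\]
The map $x\mapsto(p(x),q(x))$ identifies the $\sim$-classes of $S$ with the pairs $(p,q)\in W\times V^*$ satisfying $f_0\theta p=q\theta w_0$. By \eqref{eq:triple}, the rule $(p,q)\mapsto(g(p),h(q))$ defines a bijection $\Omega\mapsto\Omega'$ from the $\sim$-classes of $S$ to those of $S'$. Moreover, the bijection $wf\mapsto g(w)h(f)$ from $S\star S$ to $S'\star S'$ carries $\Omega\cap(S\star S)$ onto $\Omega'\cap(S'\star S')$. We claim that
\begin{equation}\label{eq:fibres}
|\Omega\sm(S\star S)|=|\Omega'\sm(S'\star S')|\qquad\text{for every $\sim$-class $\Omega$.}
\end{equation}
Given the claim, we may extend $wf\mapsto g(w)h(f)$ to a bijection $\phi:S\to S'$ that maps each $\Omega$ onto $\Omega'$. Then
\[
\phi(x)\star\phi(y)=g(p(x))h(q(y))=\phi(x\star y).
\]
Also $\phi(x)\theta'g(w)=g(p(x))\sigma(f_0\theta w)=g(x\theta w)$, and dually, so $\tau$ governs $\phi$.

To prove \eqref{eq:fibres}, take $U=w_0\D$ and $C=\ker(f_0)$. The class $\Omega$ corresponding to $(p,q)$ consists of the maps $\tmat abcd$ with $a=f_0\theta p$, $b=q-af_0\in L$, $c=p-w_0a\in K$, and $d\in Z$ arbitrary. The set $R$ of those $d$ for which this map has rank at most $1$ is as follows.
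\[
\begin{array}{c|l|l}
&\text{condition}&R\\\hline
1&a\neq0&\{ca^{-1}b\}\\
2&a=0,\ b\neq0,\ c\neq0&\emptyset\\
3&a=0,\ b\neq0,\ c=0&Kb\\
4&a=0,\ b=0,\ c\neq0&cL\\
5&a=0,\ b=0,\ c=0&\{d\in Z:\rank(d)\leq1\}
\end{array}
\]
The classes $\Omega$ and $\Omega'$ belong to the same row, and we must compare $|Z\sm R|$ with $|Z'\sm R'|$. If $S$ is finite, then $\D$ and $\D'$ are finite fields of the same order, and $\kappa=\kappa'$ and $\gamma=\gamma'$, so the numbers agree. If $\kappa=0$ or $\gamma=0$, then every map in $S$ or $S'$ has rank at most $1$, so both numbers are zero.

Otherwise, each of $\D$, $K$ and $L$ has cardinality at most $|Z|$, so $|Z|=|S|$ is infinite. The set $Z\sm R$ is empty precisely in row 3 when $\gamma=1$, in row 4 when $\kappa=1$, and in row 5 when $\min(\kappa,\gamma)=1$. These conditions are the same for $S'$, by Proposition \ref{prop:exist}(i). So it suffices to show that $|Z\sm R|=|Z|$ in all other cases. This is clear in rows 1 and 2. In the other rows, it follows from the fact that every element of $R$ is a difference of two elements of $Z\sm R$. Indeed, in rows 3 and 4 the set $R$ is a proper subgroup. In row 5, we may write a non-zero $kf\in R$ as
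\[
kf=\big(k(f+f_1)+k_1f\big)-\big(kf_1+k_1f\big),
\]
where $k,k_1\in K$ are independent and $f,f_1\in L$ are independent, and both bracketed maps have rank $2$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $S=\mathcal L^\theta(V,W)$ and $S'=\mathcal L^{\theta'}(V',W')$ be linear sandwich semigroups over division rings $\D$ and $\D'$. Then $S\cong S'$ if and only if $r=r'$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $r=0$ and $|S|=|S'|$;
\item[\rm(b)] $r=1$, $\D^\times\cong\D'^\times$, $\pi(K)=\pi(K')$, $\pi(L)=\pi(L')$ and $|S|=|S'|$;
\item[\rm(c)] $2\leq r<\aleph_0$, $\D\cong\D'$, $\kappa=\kappa'$, $\gamma^*=\gamma'^*$ and $|S|=|S'|$;
\item[\rm(d)] $r\geq\aleph_0$, $\D\cong\D'$, $\kappa=\kappa'$ and $\gamma=\gamma'$.
\end{itemize}
If $r\geq2$, then $S$ and $S'$ are isomorphic as semigroups if and only if they are isomorphic as rings.
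\end{thm}

\begin{proof}
We have $r=0$ if and only if all products in $S$ are zero, and such semigroups are classified by cardinality. For $r,r'\geq1$, Theorem \ref{thm:extend} says that $S\cong S'$ if and only if $|S|=|S'|$ and an admissible triple exists. Now apply Proposition \ref{prop:exist}, noting that the conditions in (d) imply $|S|=|S'|$. The last statement also follows from Theorem \ref{thm:extend}.
\end{proof}

The finite dimensional case answers the question of Dolinka and East.

\begin{cor}\label{cor:matrices}
Let $m,n,m',n'\geq1$, and let $A$ and $A'$ be $n\times m$ and $n'\times m'$ matrices over division rings $\D$ and $\D'$. Then $\M_{mn}^A(\D)\cong\M_{m'n'}^{A'}(\D')$ if and only if $A$ and $A'$ have the same rank $r$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $r=0$ and $|\D|^{mn}=|\D'|^{m'n'}$;
\item[\rm(b)] $r\geq1$, $\D\cong\D'$ and $(m,n)=(m',n')$;
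\item[\rm(c)] $r=1$, $\D$ is infinite, $\D^\times\cong\D'^\times$, $\min(m,3)=\min(m',3)$ and $\min(n,3)=\min(n',3)$.
\end{itemize}
\end{cor}

\begin{proof}
Only the case $r=1$ needs comment. If $\D$ is finite, then it is a field determined by $|\D^\times|$, and $\pi(K)$ and $\pi(L)$ determine $m$ and $n$. If $\D$ is infinite, then $|S|=|\D^\times|$, and $\pi(K)$ equals $0$, $1$ or $|\D|$ according as $m=1$, $m=2$ or $m\geq3$. The same holds for $\pi(L)$ and $n$.
\end{proof}

So over a fixed infinite field, sandwich matrices of rank $1$, of all shapes, give exactly nine semigroups up to isomorphism.

\begin{eg}\label{eg:infinite}
Let $\D=\D'$, $r=r'=2$, $\kappa=\kappa'=0$, $\gamma=\aleph_0$ and $\gamma'=\aleph_1$. If $|\D|=2^{\aleph_1}$, then $\gamma^*$, $\gamma'^*$, $|S|$ and $|S'|$ all equal $2^{\aleph_1}$. Thus $S\cong S'$, although $\dim(V)\neq\dim(V')$. If instead $\D=\mathbb Q$, then $S\cong S'$ if and only if $2^{\aleph_0}=2^{\aleph_1}$, a statement independent of ZFC.
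\end{eg}

\section{The regular subsemigroup}\label{sect:reg}

Since Section \ref{sect:triples} applies to all large subsemigroups, we also obtain classifications of $P$, of $\E$, and of the ideals $I_s$ of $P$.

\begin{thm}\label{thm:reg}
We have $P\cong P'$ if and only if $r=r'$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $r=0$;
\item[\rm(b)] $r=1$, $\D^\times\cong\D'^\times$, $|K|=|K'|$ and $|L|=|L'|$;
\item[\rm(c)] $2\leq r<\aleph_0$, $\D\cong\D'$, $\kappa=\kappa'$ and $\gamma^*=\gamma'^*$;
\item[\rm(d)] $r\geq\aleph_0$, $\D\cong\D'$, $\kappa=\kappa'$ and $\gamma=\gamma'$.
\end{itemize}
If $r,r'\geq2$, then $\E\cong\E'$ if and only if $P\cong P'$. For integers $2\leq s\leq r$ and $2\leq s'\leq r'$, we have $I_s\cong I'_{s'}$ if and only if $s=s'$, $\D\cong\D'$, $r=r'$, $\kappa=\kappa'$ and $\gamma^*=\gamma'^*$.
\end{thm}

\begin{proof}
The semigroup $P$ is trivial if and only if $r=0$, and by Lemma \ref{lem:height} it determines whether $r=1$. If $r=1$, then \eqref{eq:MaN} shows that $P$ is obtained by adjoining a zero to the direct product of $\D^\times$ with a $|K|\times|L|$ rectangular band. Its isomorphism type is therefore determined by, and determines, $\D^\times$, $|K|$ and $|L|$.

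Suppose $r,r'\geq2$. An isomorphism $P\to P'$ or $\E\to\E'$ yields an admissible triple, by Propositions \ref{prop:triple} and \ref{prop:admissible}. Conversely, transport along an admissible triple is an isomorphism $S\star S\to S'\star S'$. The semigroup $S\star S$ has the same idempotents and regular elements as $S$, so this isomorphism restricts to $P\to P'$ and $\E\to\E'$. Now apply Proposition \ref{prop:exist}.

Similarly, an isomorphism $I_s\to I'_{s'}$ is governed by an additive triple. Since $I_s=I_s\star I_s$, it is given by transport, so it preserves rank and $s=s'$. Conversely, any additive triple gives a rank-preserving isomorphism between the subsemigroups of maps of finite rank. This preserves regularity, because $x=x\star y\star x$ remains true when $y$ is replaced by $y\star x\star y$. The result follows from Proposition \ref{prop:exist}(ii).
\end{proof}

\begin{cor}\label{cor:reg}
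Let $S=\M_{mn}^A(\D)$, where $r=\rank(A)\geq2$. Then each of the semigroups $P,\E,I_2,\ldots,I_r$ determines $m$, $n$, $r$ and the isomorphism type of $\D$. \qed
\end{cor}

\begin{rem}
For finite fields and $r\geq1$, \cite[Theorem 6.5]{DE} shows that $P$ determines $S$. By Corollary \ref{cor:reg}, this remains true for matrices over any division ring when $r\geq2$. It fails for $r=1$: over an infinite field, the $2\times2$ and $3\times3$ cases have isomorphic regular subsemigroups, but are not isomorphic.

It can also fail for $r=2$ in infinite dimensions. In Example \ref{eg:infinite}, take $|\D|=2^{\aleph_1}$ but let $\kappa=\kappa'=\beth_{\omega_1}$. Then $P\cong P'$, whereas $|S|=\kappa^{\aleph_0}=\kappa<\kappa^{\aleph_1}=|S'|$. In particular, the condition $|S|=|S'|$ cannot be omitted from Theorem \ref{thm:main}(c).
\end{rem}

\section{Automorphisms}\label{sect:aut}

If $r=0$, then $\Aut(S)$ is the symmetric group on $S\sm\{0\}$, so we assume that $r\geq1$. Let $\Gamma$ be the group of permutations $wf\mapsto g(w)h(f)$, of the maps of rank at most $1$, induced by admissible triples from $\theta$ to $\theta$. By \eqref{eq:rankone}, the triples inducing the same permutation as $(\sigma,g,h)$ are those of the form
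\begin{equation}\label{eq:scalar}
\big(\lambda^{-1}\sigma(\cdot)\lambda,\ g(\cdot)\lambda,\ \lambda^{-1}h(\cdot)\big)\qquad\text{for }\lambda\in\D^\times.
\end{equation}
Also put
\[
\Sigma=\prod_{\Omega\in S/{\sim}}\Sym\big(\Omega\sm(S\star S)\big),
\]
regarded as a group of permutations of $S$ fixing $S\star S$ pointwise.

\begin{thm}\label{thm:aut}
We have $\Aut(S)\cong\Sigma\rtimes\Gamma$. If $r\geq2$, then $\Aut(P)\cong\Aut(\E)\cong\Gamma$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:extend}, restriction gives an epimorphism $\Aut(S)\to\Gamma$. The elements of $\Sigma$ are automorphisms and lie in its kernel. Conversely, let $\phi$ lie in the kernel. Then $\phi(x)\star y=x\star y$ and $y\star\phi(x)=y\star x$ for all $x\in S$ and all $y$ of rank $1$, so $\phi(x)\sim x$. Hence $\phi$ fixes all products, and $\phi\in\Sigma$.

Every automorphism preserves $S\star S$. It also preserves $\sim$, since $x\sim y$ if and only if $x\star z=y\star z$ and $z\star x=z\star y$ for all $z$. For each $\sim$-class $\Omega$, label the elements of $\Omega\sm(S\star S)$ bijectively by the elements of its cardinal. The automorphisms that preserve labels form a complement to $\Sigma$.

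Now let $r\geq2$, and let $T$ be $P$ or $\E$, so that $T=T\star T$. By Propositions \ref{prop:triple} and \ref{prop:admissible}, every automorphism of $T$ is transport along an admissible triple. So restriction $\Aut(S)\to\Aut(T)$ is surjective, by Theorem \ref{thm:extend}, and its kernel contains $\Sigma$. Any $\phi$ in this kernel fixes $I_1$ pointwise. Transport is additive, and every map of rank $1$ is a sum of elements of $I_1$, so $\phi$ fixes all maps of rank $1$. Thus $\phi\in\Sigma$.
\end{proof}

It is natural to expect that for $r\geq2$ all of $\Gamma$ comes from spatial triples. The next result says exactly when this is so.

\begin{thm}\label{thm:spatial}
Suppose $r\geq2$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] every automorphism of $S$ acts on $S\star S$ as $x\mapsto gxt^{-1}$, for some semilinear bijections $g:W\to W$ and $t:V\to V$, with the same associated automorphism of $\D$, satisfying $\theta g=t\theta$;
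\item[\rm(ii)] on a set of cardinality $\gamma$, every ultrafilter closed under intersections of $r$ members is principal.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii). By Theorem \ref{thm:extend} and Proposition \ref{prop:admissible}, it suffices to show that every admissible triple $(\sigma,g,h)$ from $\theta$ to $\theta$ is spatial. Fix $v'\in V$, and put $\psi(f)=\sigma^{-1}(h(f)v')$. We claim that $\psi$ is evaluation at a vector of $V$. If $r$ is finite, then (ii) says that $\gamma$ is finite, so $V$ is finite dimensional and the claim is clear.

Let $r$ be infinite, and call $X\sub B$ \emph{null} if $\psi$ vanishes on all functionals supported in $X$. By Lemma \ref{lem:continuity}, a union of at most $r$ null sets is null, and there is no infinite family of pairwise disjoint non-null sets. The Boolean algebra of subsets of $B$ modulo null sets is therefore finite. If $X$ represents one of its atoms, then $\{Y\sub B:X\sm Y\text{ is null}\}$ is an ultrafilter closed under intersections of $r$ members. If it contains $B_U$, then it is principal because $|B_U|=r$. Otherwise it contains $B_C$, and is principal by (ii). So each atom is represented by a singleton, and $B\sm F$ is null for some finite set $F$. Thus $\psi$ is evaluation at $\sum_{b\in F}b\,\psi(b^*)$, proving the claim.

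We have obtained a $\sigma^{-1}$-semilinear map $t_1:V\to V$ with $h(f)v'=\sigma(ft_1(v'))$ for all $f$ and $v'$. The inverse triple likewise gives a $\sigma$-semilinear map $t$ with $h(f)t(v)=\sigma(fv)$. These identities show that $t$ and $t_1$ are mutually inverse, so $h(f)=\sigma\circ f\circ t^{-1}$. Finally, \eqref{eq:triple} gives $\theta g=t\theta$, and the triple is spatial.

Conversely, let $\mathcal U$ be a non-principal ultrafilter on $B_C$ that is closed under intersections of $r$ members. The functionals that vanish on some member of $\mathcal U$ form a subspace $Q$ of $V^*$, and $Q$ contains every $b^*$. Fix $c\in B_C$, and let $f_1$ take the value $1$ on $B_C\sm\{c\}$ and $0$ on the rest of $B$. Then $f_1\notin Q$, so there is a linear functional $\psi$ on $V^*$ with $\psi(Q)=0$ and $\psi(f_1)=1$. Define
\[
h(f)=f+\psi(f)c^*.
\]
This is a linear bijection, with inverse $f\mapsto f-\psi(f)c^*$. Since $c^*\theta=0$, we have an additive triple $\tau=(\id,\id,h)$.

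We check that $\tau$ is admissible, for which we may assume $r$ is infinite. Let $x$ have rank at most $r$, and write $x=\sum_{j\in J}w_jf_j$, where the $w_j$ form a basis of $\im(x)$. For each $b\in B_C$, the set $\{j:f_jb\neq0\}$ is finite. Since $J$ has at most $r$ finite subsets, this set takes a constant value $J_0$ on some member of $\mathcal U$. Hence $\psi(\ell x)=\ell w$ for all $\ell\in W^*$, where $w=\sum_{j\in J_0}w_j\psi(f_j)$. So $x$ has the transports $x+wc^*$ along $\tau$ and $x-wc^*$ along $\tau^{-1}$.

By Theorem \ref{thm:extend}, some automorphism of $S$ sends each $wf$ to $wh(f)$. If it had the form in (i), then $t(\ker(f))=\ker(h(f))$ for all $f$. Since $h$ fixes each $b^*$, the map $t$ would preserve the line $c\D=\bigcap_{b\neq c}\ker(b^*)$. This is impossible, because $f_1c=0$ and $h(f_1)c=1$.
\end{proof}

\begin{rem}
For finite $r$, condition (ii) says that $\gamma$ is finite. For infinite $r$, it says that there is no measurable cardinal $\mu$ with $r<\mu\leq\gamma$; see \cite[Chapter 10]{Jech}. By contrast, Theorems \ref{thm:main} and \ref{thm:reg} involve no hypothesis on measurable cardinals.
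\end{rem}

We finish by making $\Gamma$ explicit in two cases. Here $\G_s$ denotes the general linear group of degree $s$ over $\D$, with $\G_0$ trivial, and $X^\sigma$ is obtained by applying $\sigma$ to the entries of a matrix $X$.

\begin{cor}\leavevmode
\begin{itemize}
\item[\rm(i)] If $r=1$, then
\[
\Gamma\cong\Sym(K)\times\Sym(L)\times\Big(\big((\D^\times\wr\Sym(\pi(K)))\times(\D^\times\wr\Sym(\pi(L)))\big)\rtimes\Aut(\D^\times)\Big),
\]
where the wreath products are unrestricted.
\item[\rm(ii)] If $S=\M_{mn}^A(\D)$ and $r\geq2$, then the automorphisms of $S$ are the composites of elements of $\Sigma$ with maps
\[
X\mapsto GX^\sigma H^{-1},\qquad\text{where }\sigma\in\Aut(\D),\ G\in\G_m,\ H\in\G_n,\ AG=HA^\sigma.
\]
If $|\D|=q=p^e$ with $p$ prime, then
\[
|\Aut(P)|=|\Gamma|=e\,q^{r(m+n-2r)}\,|\G_r|\,|\G_{m-r}|\,|\G_{n-r}|/(q-1).
\]
\end{itemize}
\end{cor}

\begin{proof}
For (i), fix $w_0,f_0$ with $f_0\theta w_0=1$. By \eqref{eq:scalar}, each element of $\Gamma$ comes from a unique triple with $f_0\theta g(w_0)=1$. For such triples, the last identity of \eqref{eq:triple} is equivalent to $f_0\theta g(w)=\sigma(f_0\theta w)$ and $h(f)\theta w_0=\sigma(f\theta w_0)$ for all $w$ and $f$. So the triple is specified by an automorphism $\sigma$ of $\D^\times$, arbitrary permutations of $w_0+K$ and $f_0+L$, and arbitrary $\sigma$-equivariant permutations of the free $\D^\times$-sets $K\sm\{0\}$ and $L\sm\{0\}$. This gives the stated group.

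The first assertion of (ii) follows from Theorems \ref{thm:aut} and \ref{thm:spatial}. For the count, take $A=\tmat{I_r}OOO$. The condition $AG=HA$ then says that $G=\tmat{G_1}O{G_3}{G_4}$ and $H=\tmat{G_1}{H_2}O{H_4}$, with invertible diagonal blocks. There are $e$ choices for $\sigma$, and by \eqref{eq:scalar} each element of $\Gamma$ arises exactly $q-1$ times.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABCPR} J.~Ad\'amek, A.~Brooke-Taylor, T.~Campion, L.~Positselski and J.~Rosick\'y. Colimit-dense subcategories. arXiv:1812.10649.

\bibitem{Brown} W.~P. Brown. Generalized matrix algebras. \emph{Canad. J. Math.}, 7:188--190, 1955.

\bibitem{Sand1} I.~Dolinka, I.~\DJ ur\dj ev, J.~East, P.~Honyam, K.~Sangkhanan, J.~Sanwong and W.~Sommanee. Sandwich semigroups in locally small categories I: Foundations. arXiv:1710.01890.

\bibitem{DE} I.~Dolinka and J.~East. Semigroups of rectangular matrices under a sandwich operation. \emph{Semigroup Forum}, 96:253--300, 2018. Statement numbers refer to arXiv:1503.03139.

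\bibitem{DDE} I.~\DJ ur\dj ev, I.~Dolinka and J.~East. Sandwich semigroups in diagram categories. arXiv:1910.10286.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler. \emph{Almost Free Modules}. North-Holland, revised edition, 2002.

\bibitem{Gluskin} L.~M. Gluskin. Semigroups and rings of endomorphisms of linear spaces. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 23:841--870, 1959.

\bibitem{Jacobson} N.~Jacobson. \emph{Lectures in Abstract Algebra II: Linear Algebra}. Van Nostrand, 1953.

\bibitem{Jech} T.~Jech. \emph{Set Theory}. Springer, third edition, 2003.

\bibitem{JCK} R.~Jongchotinon, S.~Chaopraknoi and Y.~Kemprasit. Isomorphism theorems for variants of semigroups of linear transformations. \emph{Int. Math. Forum}, 5, 2010.

\bibitem{KT} G.~M. Kudryavtseva and G.~Y. Tsyaputa. The automorphism group of the sandwich inverse symmetric semigroup. arXiv:math/0509678.

\bibitem{Lyapin} E.~S. Lyapin. \emph{Semigroups} (in Russian). Fizmatgiz, Moscow, 1960.

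\bibitem{Martindale} W.~S. Martindale III. When are multiplicative mappings additive? \emph{Proc. Amer. Math. Soc.}, 21:695--698, 1969.

\bibitem{Munn} W.~D. Munn. On semigroup algebras. \emph{Proc. Cambridge Philos. Soc.}, 51:1--15, 1955.

\bibitem{Rickart} C.~E. Rickart. One-to-one mappings of rings and lattices. \emph{Bull. Amer. Math. Soc.}, 54:758--764, 1948.

\bibitem{SS} K.~Sangkhanan and J.~Sanwong. Ranks and isomorphism theorems of semigroups of linear transformations with restricted range. \emph{Semigroup Forum}, 98, 2019.

\end{thebibliography}
}
\end{document}
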